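\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bseta}{\boldsymbol{\eta}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Divisors of factorials in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(n)$ be the number of divisors of $n$, and consider the ratio
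$$ F(n,h) := \frac{d((n+\lfloor h\rfloor)!)}{d(n!)}. $$
Erd\H{o}s and Graham asked whether the numbers $F(n,\log n)$ are dense in $(1,\infty)$, and whether this remains true when $\log n$ is replaced by any smaller function increasing to infinity. We answer both questions affirmatively. In fact, every point of $[1,\infty]$ is a limit point of $F(n,f(n))$ whenever $f(n)\to\infty$ and
$$ f(n) \le c\, \frac{\log n\,(\log\log n)^2 \log\log\log\log n}{(\log\log\log n)^3} $$
for a small absolute constant $c>0$. The same construction improves the known lower bound for the longest time that $d(n!)$ takes to double, and proves a conjecture of Erd\H{o}s, Graham, Ivi\'c and Pomerance on the record values of $d(n!)-d((n-1)!)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d(n)$ be the number of positive divisors of $n$, and for $n\ge1$ and $h\ge0$ let
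$$ F(n,h) := \frac{d((n+\lfloor h\rfloor)!)}{d(n!)} $$
measure the growth of $d(n!)$ across an interval of length $h$. Erd\H{o}s, Graham, Ivi\'c and Pomerance \cite{EGIP} showed that a single step is governed by the largest prime factor $P^+(n)$:
\begin{equation}\label{egip-step}
\frac{d(n!)}{d((n-1)!)} = 1+\frac{P^+(n)}{n}+O(n^{-1/2}).
\end{equation}
The limit points of $F(n,1)$ are therefore $1$ and the numbers $1+1/m$ with $m=1,2,\dots$. For longer intervals, Erd\H{o}s and Graham \cite{EG} (see also \cite[Problem 420]{Bloom}) asked whether $F(n,\log n)$ is dense in $(1,\infty)$, and more generally whether $F(n,f(n))$ is dense for every monotonic function $f(n)\le\log n$ tending to infinity. The two endpoints are known to be limit points. For $1$ this follows from \cite{EGIP}. For $\infty$, as van Doorn has noted (see \cite{Bloom}), it follows from the existence of bounded intervals with many primes \cite{Maynard}, because $d(n!)$ doubles at each prime. We are not aware of earlier results on the values in between.

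Our main theorem answers both questions, for a wider class of functions $f$. Put\footnote{We write $\log_j$ for the $j$-fold iterated logarithm. Our other conventions are collected in Section \ref{not-sec}.}
$$ \cL(X) := \frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^3}. $$

\begin{thm}\label{dense}
There is an absolute constant $c>0$ with the following property. Let $f$ be a non-negative function on the natural numbers such that $f(n)\to\infty$, and $f(n)\le c\cL(n)$ for all large $n$. Then for any $\alpha\ge1$ and $\eps>0$, and all sufficiently large $X$, there is an integer $n\in(X,3X]$ with
$$ |F(n,f(n))-\alpha|<\eps. $$
In particular, the set of limit points of $F(n,f(n))$ is $[1,\infty]$.
\end{thm}

No monotonicity is required of $f$. Erd\H{o}s and Graham also asked whether $F(n,\log^Cn)\to\infty$ for some constant $C$. That question concerns all intervals of a given length, and we do not address it.

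The range of $f$ in Theorem \ref{dense} is tied to the doubling time $K(n)$, defined as the least integer $K$ with $F(n,K)\ge2$. It was shown in \cite{EGIP} that
$$ K(n)\gg \frac{\log n\log_2n\log_4n}{(\log_3n)^3} $$
for infinitely many $n$, and Freiberg \cite{Fr26} recently replaced the exponent $3$ by $2$. We gain a further factor of $\log_2n/\log_3n$.

\begin{thm}\label{double}
For all sufficiently large $X$ we have $\max_{n\le X}K(n)\gg\cL(X)$.
\end{thm}

There is no prime strictly between $n$ and $n+K(n)$, so a lower bound for $K(n)$ is also a lower bound for a gap between primes. The best bound known to us for the largest prime gap below $X$ is $\gg\cL(X)\log_3X$, from a preprint of OpenAI \cite{OAI} which improves on \cite{FGKMT}. Thus Theorem \ref{double} is within a factor $\log_3X$ of what can be achieved without a new result on prime gaps.

Next, put $D(n):=d(n!)-d((n-1)!)$. Following \cite{EGIP}, we call $n$ a \emph{champ} if $D(n)>D(n')$ for all natural numbers $n'<n$. It is proved in \cite{EGIP} that $p$ and $2p$ are champs for every prime $p$, and it is conjectured there that infinitely many champs have neither form. This conjecture follows from the next theorem with any $M\ge3$.

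\begin{thm}\label{champs}
Let $M,J\ge1$ be integers. Then there are infinitely many strings of $J$ consecutive champs in which each champ is $M$ times a prime.
\end{thm}

Nevertheless, the champs are no more numerous than the primes, up to a constant factor.

\begin{thm}\label{count}
For $X\ge2$, the number of champs up to $X$ is $\asymp X/\log X$.
\end{thm}

Theorem \ref{count} has a short independent proof, given in Section \ref{sec:count}. The other three theorems come from a single construction. We find an interval of length $\gg\cL(X)$ which begins with a bounded cluster of many numbers of the form $Mp$, and in which all the other integers together change $d(n!)$ by a factor $1+o(1)$. As the left end of a window moves through the cluster, $F$ then passes through successive powers of $1+1/M$. A sliding window was used in a similar way by Freiberg \cite{Fr16} to find intervals with a given number of primes.

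The interval is a row of a Maier matrix \cite{Maier}, whose columns are prepared by the Erd\H{o}s--Rankin method \cite{Rankin}. We follow Ford, Maynard and Tao \cite{FMT} in choosing the row at random, and in deleting one prime from the modulus to avoid an exceptional zero. Our row is chosen according to a weight with two factors. The first is a version of Maynard's weight \cite{Maynard} and produces the cluster; such weights were combined with the Erd\H{o}s--Rankin method in \cite{BFM}. The second suppresses primes in the remaining unsieved columns. The idea of this factor, including its coefficients proportional to $-1/\log r$, is due to \cite{OAI}. Weights that amplify primes in some places and suppress them in others have also been used by Lau \cite{Lau}, on intervals of length $O(\log X)$.

We prove all the properties of the weight that we need, so no result of \cite{OAI} or \cite{Lau} is assumed. The weight involves about $\log X$ linear forms, and we need a lower bound for its sum over primes. This is obtained from Gallagher's prime number theorem, using only the non-negativity of the weight and the size of its moduli.

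\subsection{Notational conventions}\label{not-sec}

The letters $p$ and $p'$ denote primes, $\#A$ is the cardinality of $A$, $1_E$ is the indicator of a statement $E$, and $[t]$ is the set of integers $j$ with $1\le j\le t$. For $n\ge2$ we put
$$ m(n):=\frac{n}{P^+(n)},\qquad \delta(n):=\frac{D(n)}{d((n-1)!)}, $$
so that $d(n!)=(1+\delta(n))\,d((n-1)!)$.

The parameters $X$ and $x$ tend to infinity, and are always taken large in terms of any quantities described as fixed. The rate of decay in $o(1)$ may depend on the fixed quantities. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute.

For a periodic function $W$ on $\Z$, we write $\av{W}$ for its mean over all residue classes modulo a period, and $\av{W}^\times$ for its mean over the reduced classes. Neither depends on the choice of period. Given $T\ge1$ and a prime $B$, a \emph{$(T,B)$-weight} is a non-negative function on $\Z$ which is a finite linear combination of periodic functions, each having a period that is at most $T$ and is not divisible by $B$. The individual terms may change sign, and the period of the sum may be much larger than $T$.

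Random variables are printed in boldface, and $\PR$ and $\E$ stand for probability and expectation.

\section{Exceptional zeroes}

The following result supplies all the information on primes in progressions that the construction needs. A star indicates a sum over primitive characters.

\begin{lem}[Gallagher's theorem]\label{gallagher}
There are absolute constants $c_1,c_2>0$ as follows. For each large $T$ there is at most one exceptional character $\chi_T$, which depends only on $T$ and is a real primitive character of conductor $r_T\gg\log T$, such that
$$ \bigg|\sum_{U<p\le U'}\log p-(U'-U)\bigg|
+\sum_{1<r\le T}\ \sideset{}{^*}\sum_{\substack{\chi\bmod r\\ \chi\ne\chi_T}}\bigg|\sum_{U<p\le U'}\chi(p)\log p\bigg|
\ll U\exp\left(-c_1\frac{\log U}{\log T}\right) $$
whenever $\exp(\sqrt{\log 2U})\le T\le U^{c_2}$ and $U\le U'\le2U$.
\end{lem}

\begin{proof}
This is \cite[Theorem 7]{Gallagher}, in the form given in \cite[Lemmas 4.1 and 4.3]{MV}, with the term of the exceptional character omitted.
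\end{proof}

Since the Fourier coefficients of a non-negative function are bounded by its mean, we can sum any weight over primes, provided that its moduli avoid the exceptional conductor.

\begin{cor}\label{transfer}
There is an absolute constant $C_0$ such that, for every large $T$, there is a prime $B_T\ge\sqrt{\log_2T}$ with the following property. If $W$ is a $(T,B_T)$-weight, $T^{C_0}\le U\le T^{C_0+2}$ and $\frac32U\le U'\le2U$, then
$$ \sum_{U<n\le U'}W(n)\asymp U\av{W},\qquad \sum_{U<p\le U'}W(p)\asymp\frac{U}{\log U}\av{W}^\times. $$
\end{cor}

\begin{proof}
If $\chi_T$ exists, let $B_T$ be the largest prime factor of $r_T$, as in \cite[Corollary 1]{FMT}. The conductor of a real primitive character divides four times a squarefree number, so $B_T\gg\log r_T\gg\log_2T$. Otherwise let $B_T$ be any prime larger than $T$.

The additive Fourier expansion of $W$ involves only frequencies $a/r$ with $r\le T$. There are at most $T^2$ of them modulo $1$, and each has a coefficient of magnitude at most $\av W$. At a non-zero frequency, the exponential sum over an interval is $O(T)$. Hence
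$$ \sum_{U<n\le U'}W(n)=\av W\,\big(U'-U+O(T^3)\big), $$
which gives the first claim if $C_0\ge4$.

Let $q$ be the least common multiple of the periods occurring in $W$, and expand the restriction of $W$ to $(\Z/q\Z)^\times$ in Dirichlet characters. A term of period $r$ contributes only characters of conductor dividing $r$. So every character that occurs has conductor at most $T$ and coprime to $B_T$, and in particular is not induced by $\chi_T$. The principal character has coefficient $\av W^\times$, and every other coefficient has magnitude at most $\av W^\times$. Primes $p>U$ do not divide $q$, as the prime factors of $q$ are at most $T$. If $C_0\ge1/c_2$, Lemma \ref{gallagher} now gives
$$ \sum_{U<p\le U'}W(p)\log p=\av W^\times\big(U'-U+O(Ue^{-c_1C_0})\big). $$
The second claim follows on taking $C_0$ large enough.
\end{proof}

\section{Isolating a cluster}

Here is the precise form of the construction described in the introduction.

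\begin{thm}[An isolated cluster]\label{cluster}
There is an absolute constant $c_0>0$ with the following property. Let $M,J\ge1$ be fixed integers. Then there is an integer $H=H(M,J)$ such that, for all large $X$, one can find an integer $N\in(X,2X]$ and a set $\cJ\subset[H]$ satisfying the two conditions below.
\begin{itemize}
\item (Cluster) We have $\#\cJ\ge J$, and $(N+j)/M$ is a prime for each $j\in\cJ$.
\item (Isolation) We have
\begin{equation}\label{isolation}
\sum_{j\in[c_0\cL(X)]\setminus\cJ}\frac1{m(N+j)}=o(1).
\end{equation}
\end{itemize}
\end{thm}

In this section we assume Theorem \ref{cluster} and deduce Theorems \ref{dense}, \ref{double} and \ref{champs}. A slightly weaker form of \eqref{egip-step} suffices, and we include its proof.

\begin{lem}\label{step}
For $n\ge2$ we have $\delta(n)=1/m(n)+O(n^{-1/2}\log n)$.
\end{lem}

\begin{proof}
Writing $v_p$ for the $p$-adic valuation, we have
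$$ 1+\delta(n)=\prod_{p\mid n}\left(1+\frac{v_p(n)}{v_p((n-1)!)+1}\right). $$
If $p\mid n$ then $v_p((n-1)!)+1\ge n/p$, with equality when $p>\sqrt n$. The primes $p\le\sqrt n$ therefore contribute a factor $1+O(n^{-1/2}\log n)$. A prime $p>\sqrt n$, if there is one, contributes exactly $1+1/m(n)$. If there is none, then $1/m(n)\le n^{-1/2}$.
\end{proof}

Let $N$ and $\cJ=\{j_1<\dots<j_R\}$ be given by Theorem \ref{cluster}, so that $J\le R\le H$, and put $j_0:=0$. For $j\in\cJ$ we have $m(N+j)=M$. By Lemma \ref{step} and \eqref{isolation},
\begin{equation}\label{staircase}
\frac{d((N+b)!)}{d((N+a)!)}=(1+o(1))\left(1+\frac1M\right)^{\#(\cJ\cap(a,b])}
\end{equation}
uniformly for integers $0\le a\le b\le c_0\cL(X)$.

\begin{proof}[Proof of Theorem \ref{dense}]
Take $c:=c_0/2$. Fix $M>2\alpha/\eps$, and then fix $J$ with $(1+1/M)^J>\alpha$. Let $i$ be the largest integer with $(1+1/M)^i\le\alpha$. Then $0\le i<J$ and
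$$ 0\le\alpha-(1+1/M)^i<\alpha/M<\eps/2. $$
Put $n:=N+j_{R-i}$, which lies in $(X,3X]$. The hypotheses on $f$ give $H\le f(n)\le c_0\cL(X)-H$ for large $X$. So the interval $(j_{R-i},\,j_{R-i}+\lfloor f(n)\rfloor]$ contains exactly $i$ elements of $\cJ$, and \eqref{staircase} applies to it. Thus $F(n,f(n))=(1+1/M)^i+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Take $M=J=1$. By \eqref{staircase} we have $F(N+H,\frac12c_0\cL(X))=1+o(1)$, so $K(N+H)\ge\frac12c_0\cL(X)$. Since $N+H\le3X$, the result follows on replacing $X$ by $X/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{champs}]
Fix $J_0$ with $(1+1/M)^{J_0}\ge2M$, and apply Theorem \ref{cluster} with $J_0+J$ in place of $J$. For $n\le N$ we have $D(n)\le d(N!)$. By \eqref{staircase},
$$ D(N+j_i)=\frac{1+o(1)}{M}\left(1+\frac1M\right)^{i-1}d(N!)\qquad(1\le i\le R), $$
while $D(N+j)=o(d(N!))$ for $j\in[H]\setminus\cJ$. Consequently, for large $X$, the number $N+j_i$ is a champ whenever $J_0<i\le R$, and there are no other champs between these numbers. Each of them is $M$ times a prime and exceeds $X$, which proves the theorem.
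\end{proof}

The next four sections are devoted to Theorem \ref{cluster}.

\section{Weighting the rows of a Maier matrix}

For large $x$ put
\begin{equation}\label{ydef}
y:=\left\lfloor\frac{x(\log x)^2\log_3x}{(\log_2x)^3}\right\rfloor.
\end{equation}
Given integers $M\ge1$ and $k\ge2$, let $h_1<\dots<h_k$ be the $k$ smallest primes exceeding $k$, and put
$$ \cH:=\{Mh_1,\dots,Mh_k\}. $$
The $h_i$ miss a residue class modulo every prime $p$: they miss $0$ if $p\le k$, and there are fewer than $p$ of them otherwise. The cluster will be a subset of $\cH$.

Corollary \ref{transfer} lets us replace Theorem \ref{cluster} by a statement about residue classes alone.

\begin{thm}[A weight on the rows]\label{rows}
There is an absolute constant $C_1\ge1$ as follows. Fix $M\ge1$ and $k\ge2$, let $x$ be large, and let $B\ge\sqrt{\log x}$ be a prime. Then there is an $(e^{C_1x},B)$-weight $W$ with $\av W=1$ for which the quantities
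$$ \rho(j,m):=\av{\,u\mapsto W(mu-j)\,}^\times $$
obey the following estimates, uniformly in $B$.
\begin{itemize}
\item (Lower bound) For each $j\in\cH$,
\begin{equation}\label{rho-lower}
\rho(j,M)\gg Mx\,\frac{\log k}{k}.
\end{equation}
\item (Upper bound) We have
\begin{equation}\label{rho-upper}
\sum_{\substack{(j,m)\in[y]\times[x^2]\\ (j,m)\notin\cH\times\{M\}}}\frac{\rho(j,m)}{m^2}=o(x).
\end{equation}
\end{itemize}
\end{thm}

Let us deduce Theorem \ref{cluster} from this. Given $X$, define $T$ and $x$ by
$$ X=T^{C_0+1},\qquad T=e^{C_1x}. $$
Then $x\asymp\log X$, and so $y\ge c_0\cL(X)$ for a suitable absolute constant $c_0>0$. Let $k\ge2$ be a fixed integer, to be chosen in terms of $J$. Apply Theorem \ref{rows} with $B:=B_T$, and choose a random integer $\mathbf N\in(X,2X]$ with $\PR(\mathbf N=n)$ proportional to $W(n)$. By Corollary \ref{transfer}, the total mass of $W$ on $(X,2X]$ is $\asymp X$.

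Let $j\in[y]$ and $m\in[x^2]$. The function $u\mapsto W(mu-j)$ is again a $(T,B)$-weight, and the numbers $U:=(X+j)/m$ and $U':=(2X+j)/m$ satisfy the hypotheses of Corollary \ref{transfer}. Therefore
\begin{equation}\label{prob}
\PR\left(\frac{\mathbf N+j}{m}\text{ is a prime}\right)\asymp\frac1X\sum_{U<p\le U'}W(mp-j)\asymp\frac{\rho(j,m)}{mx}.
\end{equation}

Let $\cJ(\mathbf N)$ be the set of $j\in\cH$ for which $(\mathbf N+j)/M$ is a prime. By \eqref{rho-lower} and \eqref{prob} we have $\E\,\#\cJ(\mathbf N)\gg\log k$. Since the implied constant is absolute, we can fix $k$ so that this expectation is at least $J+1$. As $\#\cJ(\mathbf N)\le k$, it follows that
\begin{equation}\label{many}
\PR(\#\cJ(\mathbf N)\ge J)\ge1/k.
\end{equation}

Now consider
$$ \mathbf S:=\sum_{j\in[y]\setminus\cJ(\mathbf N)}\frac1{m(\mathbf N+j)}. $$
The terms with $m(\mathbf N+j)>x^2$ contribute at most $y/x^2=o(1)$. For any other term, put $m:=m(\mathbf N+j)$. Then $(\mathbf N+j)/m$ is a prime, and $(j,m)\notin\cH\times\{M\}$ because $j\notin\cJ(\mathbf N)$. So \eqref{prob} and \eqref{rho-upper} give $\E\mathbf S=o(1)$. By Markov's inequality, $\mathbf S\le2k\,\E\mathbf S$ with probability at least $1-1/(2k)$. In view of \eqref{many}, some value of $\mathbf N$ has both $\#\cJ(\mathbf N)\ge J$ and $\mathbf S=o(1)$. This gives Theorem \ref{cluster} with $H:=Mh_k$.

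Our task is now to construct the weight in Theorem \ref{rows}.

\section{Sieving by the small primes}

We shall prescribe the row modulo the primes up to $x$, and weight it using primes larger than $x^3$. The second step is the content of the following theorem.

\begin{thm}[Amplifying and suppressing]\label{large}
Fix $A\ge1$ and an integer $k\ge2$, let $x$ be large, and let $B$ be any prime. Let $\cH$ and $\cT$ be disjoint subsets of $[y]$ with $\#\cH=k$ and $\#\cT\le Ax$. Then there is an $(e^{O(Ax)},B)$-weight $\nu$ with $\av\nu=1$, whose periods have no prime factor up to $x^3$, such that the quantities $\sigma(j):=\av{\,u\mapsto\nu(u-j)\,}^\times$ satisfy
\begin{align}
\sigma(j)&\asymp\frac{x}{\log x}\,\frac{\log k}{k}&&(j\in\cH),\label{sig-H}\\
\sigma(j)&\ll Ax^{-1/2}&&(j\in\cT),\label{sig-T}\\
\sigma(j)&\ll1&&(j\in[y]\setminus(\cH\cup\cT)).\label{sig-rest}
\end{align}
\end{thm}

We now show that Theorem \ref{large} implies Theorem \ref{rows}. Let $M,k,\cH,x,B$ be as in Theorem \ref{rows}, and put
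$$ Q_0:=\prod_{p\le x,\ p\ne B}p,\qquad Q:=MQ_0,\qquad w:=\log^4x,\qquad z:=x^{\log_3x/(4\log_2x)}. $$
For large $x$ we have $B>M$, so $B\nmid Q$, and also $Q\le e^{2x}$. The next lemma is the usual Erd\H{o}s--Rankin construction, with $z$ as in \cite[\S4]{FMT}, arranged so as to leave $\cH$ unsieved.

\begin{lem}[Sieving the columns]\label{rankin}
There is an integer $b$ such that the numbers $s_j:=\gcd(b+j,Q)$ satisfy $s_j=M$ for all $j\in\cH$, and
$$ \#\{j\in[y]:s_j\le w\}\ll x. $$
\end{lem}

\begin{proof}
We take $b=Mb'$, and choose $b'$ modulo each prime $p\mid Q_0$ in such a way that $p\nmid b'+h_i$ for all $i$. This ensures that $s_j=M$ for $j\in\cH$. For $p\le w$ we make any such choice, which is possible because the $h_i$ miss a class modulo $p$. A prime $p>w$ does not divide $M$. For such a prime, choosing $b'$ amounts to choosing a class $a_p\equiv-b\pmod p$ that contains no element of $\cH$, and every $j$ in this class then has $s_j>w$.

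For $z<p\le x$, $p\ne B$, take $a_p:=0$. This is allowed since $z>Mh_k$. An element of $[y]$ outside all these classes either has a prime factor in $(x,y]$, or is a power of $B$ times a $z$-smooth number. By Mertens' theorem, the number of elements of the first kind is at most
$$ y\sum_{x<p\le y}\frac1p\ll\frac{y\log_2x}{\log x}. $$
For the second kind, put $v:=\log y/\log z=(4+o(1))\log_2x/\log_3x$. By de Bruijn's estimate \cite{deB}, the number of $z$-smooth integers up to $y$ is at most $y\exp(-(1+o(1))v\log v)=y(\log x)^{-4+o(1)}$. There are $O(\log x)$ powers of $B$ up to $y$. Altogether $O(y\log_2x/\log x)$ elements of $[y]$ remain.

We treat the primes $w<p\le z$, $p\ne B$, one at a time, each time removing the elements of the chosen class. If at most $x$ elements remain, we choose any allowed class. Suppose that more than $x$ remain. The classes meeting $\cH$ contain at most $k(y/p+1)\le2ky/w\le x/\log x$ of them. So some allowed class contains a proportion at least $(1-1/\log x)/p$ of the remaining elements, and we choose that class. By Mertens' theorem and \eqref{ydef}, the number of elements left at the end is
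$$ \ll x+\frac{y\log_2x}{\log x}\exp\bigg(-\Big(1-\frac1{\log x}\Big)\sum_{\substack{w<p\le z\\ p\ne B}}\frac1p\bigg)
\ll x+\frac{y\log_2x}{\log x}\,\frac{\log w}{\log z}\ll x. $$
Every element that was removed has $s_j>w$.
\end{proof}

Let $\cT:=\{j\in[y]\setminus\cH:s_j\le w\}$. By Lemma \ref{rankin} we may apply Theorem \ref{large} with an absolute constant $A$. Define
$$ W(n):=Q\,1_{n\equiv b\ (\mathrm{mod}\ Q)}\,\nu(n). $$
This is an $(e^{C_1x},B)$-weight for some absolute $C_1$. The periods of $\nu$ are coprime to $Q$, so $\av W=1$ by the Chinese remainder theorem.

Let $j\in[y]$ and $m\in[x^2]$. Multiplication by $m$ permutes the reduced classes modulo the period of $\nu$, so the mean of $\nu(mu-j)$ over reduced classes $u$ is $\sigma(j)$. Also, as $u$ runs over the reduced classes modulo $Q$, the product $mu$ is uniformly distributed over the $\varphi(Q/s)$ classes whose greatest common divisor with $Q$ is $s:=\gcd(m,Q)$. The Chinese remainder theorem therefore gives
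\begin{equation}\label{rho-formula}
\rho(j,m)=1_{\gcd(m,Q)=s_j}\,\frac{Q}{\varphi(Q/s_j)}\,\sigma(j).
\end{equation}
For $j\in\cH$ this reads $\rho(j,M)=M\frac{Q_0}{\varphi(Q_0)}\sigma(j)\asymp M\sigma(j)\log x$, and \eqref{rho-lower} follows from \eqref{sig-H}.

For the upper bound, note that $Q/\varphi(Q/s_j)\le s_jQ/\varphi(Q)\ll s_j\log x$. Only multiples $m$ of $s_j$ contribute in \eqref{rho-formula}, so
$$ \sum_{m\le x^2}\frac{\rho(j,m)}{m^2}\ll\frac{\sigma(j)\log x}{s_j}. $$
By \eqref{sig-T}, the columns $j\in\cT$ contribute $O(x^{1/2}\log x)$ to \eqref{rho-upper}. By \eqref{sig-rest}, the columns outside $\cH\cup\cT$ contribute $O(y\log x/w)=o(x)$. Finally let $j\in\cH$ and $m\ne M$. If $\rho(j,m)\ne0$, then $m=Mm'$ with $m'>1$ coprime to $Q_0$, which forces $m'\ge\min(B,x)\ge\sqrt{\log x}$. By \eqref{sig-H}, these terms contribute
$$ \ll x\log k\sum_{m'\ge\sqrt{\log x}}\frac1{(m')^2}=o(x). $$
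This proves \eqref{rho-upper}, and we are left with Theorem \ref{large}.

\section{Using an independent model}

From now until the end of Section \ref{sec:coeff}, the quantities $A,k,x,B,\cH,\cT$ are as in Theorem \ref{large}. Let $\cP$ be the set of primes in $(x^3,e^x]$ other than $B$, and let $\cR$ be the finite set of squarefree products of primes in $\cP$, including $1$. For $r\in\cR$ and for a tuple $\vec r=(r_j)$ of elements of $\cR$, put
$$ \varphi_y(r):=\prod_{p\mid r}(p-y),\qquad \varphi_y(\vec r):=\prod_j\varphi_y(r_j). $$
The entries of $\vec r$ need not be coprime.

For $\lambda\colon\cR^{[y]}\to\R$ and $j\in[y]$, define a function $\lambda_j$ on $\cR^{[y]\setminus\{j\}}$ by
$$ \lambda_j\big((r_i)_{i\ne j}\big):=\sum_{r_j\in\cR}\frac{\lambda(\vec r)}{\varphi_y(r_j)}, $$
and put
$$ I:=\sum_{\vec r\in\cR^{[y]}}\frac{\lambda(\vec r)^2}{\varphi_y(\vec r)},\qquad
I_j:=\sum_{\vec r\in\cR^{[y]\setminus\{j\}}}\frac{\lambda_j(\vec r)^2}{\varphi_y(\vec r)}. $$
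We call a function of tuples \emph{decreasing} if its absolute value cannot increase when one entry is replaced by a multiple of itself in $\cR$. Theorem \ref{large} will follow from the next statement.

\begin{thm}[Existence of good coefficients]\label{coeff}
There is a function $\lambda\colon\cR^{[y]}\to\R$ with $I>0$ and the following properties.
\begin{itemize}
\item (Support) If $\lambda(\vec r)\ne0$ then $\prod_jr_j\le e^{O(Ax)}$.
\item (Monotonicity) The function $\lambda$ is decreasing, and so is $\lambda_j$ for each $j\in\cH$.
\item (Ratios) The estimates \eqref{sig-H}, \eqref{sig-T} and \eqref{sig-rest} hold with $I_j/I$ in place of $\sigma(j)$.
\end{itemize}
\end{thm}

Assume this for the moment. For an array $\eta=(\eta_{p,j})_{p\in\cP,\,j\in[y]}$ of zeros and ones, let
$$ e_{p,j}(\eta):=\begin{cases}1/(p-y)&\text{if }\eta_{p,j}=0,\\ -1&\text{if }\eta_{p,j}=1,\end{cases}
\qquad
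\Psi(\eta):=\sum_{\vec r}\lambda(\vec r)\prod_{j\in[y]}\prod_{p\mid r_j}e_{p,j}(\eta). $$
For an integer $n$, let $\eta(n)$ be the array with entries $1_{p\mid n+j}$, and put
$$ \nu_0(n):=\Psi(\eta(n))^2. $$
The term of $\Psi(\eta(n))$ indexed by $\vec r$ has period $\prod_jr_j$. So $\nu_0$ is an $(e^{O(Ax)},B)$-weight whose periods are composed of primes in $\cP$. We will take $\nu:=\nu_0/\av{\nu_0}$.

To compute the means of $\nu_0$, let $\bseta$ be a random array with independent entries, where
$$ \PR(\bseta_{p,j}=1)=\frac1{p-y+1}. $$
Let $\cG$ be the event that for each $p$ there is at most one $j$ with $\bseta_{p,j}=1$, and let $\cZ_j$ be the event that $\bseta_{p,j}=0$ for all $p$. After conditioning on $\cG$, the rows $(\bseta_{p,j})_{j\in[y]}$ for different $p$ are still independent, and row $p$ has its non-zero entry in any given position with probability
$$ \frac{1/(p-y)}{1+y/(p-y)}=\frac1p. $$
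Since $p>y$, this is exactly the distribution of $\eta(n)$ for a uniformly random $n$ modulo $\prod_{p\in\cP}p$. Conditioning further on $\cZ_j$ corresponds to requiring $n+j$ to be a reduced class. Hence
\begin{equation}\label{model}
\av{\nu_0}=\E(\Psi(\bseta)^2\mid\cG),\qquad
\av{\,u\mapsto\nu_0(u-j)\,}^\times=\E(\Psi(\bseta)^2\mid\cG\wedge\cZ_j).
\end{equation}

Without the condition $\cG$, these expectations can be computed exactly. The variables $e_{p,j}(\bseta)$ are independent, with mean $0$ and variance $1/(p-y)$, so the products in the definition of $\Psi$ are orthogonal. On $\cZ_j$ we have $\prod_{p\mid r_j}e_{p,j}=1/\varphi_y(r_j)$, and $\Psi$ becomes a sum of the same type in the other columns, with coefficients $\lambda_j$. Therefore
\begin{equation}\label{exact}
\E\Psi(\bseta)^2=I,\qquad\E(\Psi(\bseta)^2\mid\cZ_j)=I_j.
\end{equation}
The effect of the condition $\cG$ is negligible:

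\begin{lem}\label{collision}
We have $\PR(\cG)=1-o(1)$, and $\PR(\cG\mid\cZ_j)=1-o(1)$ uniformly for $j\in[y]$. Furthermore,
$$ \E(\Psi(\bseta)^21_{\cG})=(1-o(1))I,\qquad
\E(\Psi(\bseta)^21_{\cG}\mid\cZ_j)=(1-o(1))I_j\quad(j\in\cH). $$
\end{lem}

\begin{proof}
The complement of $\cG$ is the union of the events $\bseta_{p,i}=\bseta_{p,i'}=1$ with $p\in\cP$ and $i<i'$. The sum of their probabilities is
\begin{equation}\label{union}
\ll y^2\sum_{p>x^3}\frac1{p^2}\ll\frac{y^2}{x^3}=o(1).
\end{equation}
Condition on one of these events. Then $e_{p,i}=e_{p,i'}=-1$, and $\Psi$ becomes a linear combination of the products indexed by those $\vec r$ with $p\nmid r_ir_{i'}$. These products are still orthogonal, with the same second moments. The coefficient at $\vec r$ is a signed sum of four values of $\lambda$, obtained by multiplying none, one or both of $r_i,r_{i'}$ by $p$. As $\lambda$ is decreasing, this coefficient has magnitude at most $4|\lambda(\vec r)|$. So the conditional expectation of $\Psi^2$ is at most $16I$. By \eqref{union}, the complement of $\cG$ contributes $o(I)$ to $\E\Psi^2$.

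Conditioning on $\cZ_j$ deletes column $j$ and leaves the distribution of the other entries unchanged. The same argument therefore gives the remaining claims, where for the last one we use that $\lambda_j$ is decreasing when $j\in\cH$.
\end{proof}

By \eqref{model}, \eqref{exact} and Lemma \ref{collision}, we have $\av{\nu_0}=(1+o(1))I>0$, so $\nu$ is well defined. The same results give
$$ \sigma(j)\le(1+o(1))\frac{I_j}{I}\quad(j\in[y]),\qquad \sigma(j)=(1+o(1))\frac{I_j}{I}\quad(j\in\cH). $$
Thus Theorem \ref{coeff} implies Theorem \ref{large}.

\section{Choosing the coefficients}\label{sec:coeff}

We now prove Theorem \ref{coeff}, which will complete the proofs of Theorems \ref{dense}, \ref{double} and \ref{champs}. Only the orders of magnitude of certain sums over $\cR$ are needed.

\begin{lem}\label{mean}
Let $0<V\le x$, and let $\Phi\colon[0,V]\to(0,\infty)$ be continuous and non-increasing. Then
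$$ \sum_{r\in\cR,\ r\le e^V}\frac{\Phi(\log r)}{\varphi_y(r)}\asymp\Phi(0)+\frac1{\log x}\int_0^V\Phi(v)\,dv. $$
\end{lem}

\begin{proof}
For $0\le v\le x$ let $G(v)$ be the sum of $1/\varphi_y(r)$ over $r\in\cR$ with $r\le e^v$. By Mertens' theorem,
$$ 1\le G(v)\le\prod_{x^3<p\le e^v}\left(1+\frac1{p-y}\right)\ll1+\frac{v}{\log x}. $$
In the other direction, put $q:=B\prod_{p\le x^3}p$. Since $\varphi_y(r)\le\varphi(r)$, a standard inequality \cite[Lemma 3.1]{HR} gives
$$ G(v)\ge\sum_{r\le e^v,\ \gcd(r,q)=1}\frac{\mu^2(r)}{\varphi(r)}\ge\frac{\varphi(q)}{q}\,v\gg\frac v{\log x}. $$
Hence $G(v)\asymp1+v/\log x$. For $0<t\le\Phi(0)$, the set where $\Phi\ge t$ is an interval $[0,v_t]$. The sum in the lemma equals $\int_0^{\Phi(0)}G(v_t)\,dt$, while $\int_0^{\Phi(0)}v_t\,dt=\int_0^V\Phi(v)\,dv$. The claim follows.
\end{proof}

We first define the profile used on $\cH$, which has the shape introduced in \cite{Maynard}. Put $\theta:=x/(k\log k)$, and for $r\in\cR$ let
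$$ g^+(r):=\frac{1_{r\le e^x}}{1+(\log r)/\theta}. $$
Lemma \ref{mean} gives
\begin{equation}\label{plus}
Z^+:=\sum_{r}\frac{g^+(r)^2}{\varphi_y(r)}\asymp\frac{\theta}{\log x},\qquad
S^+:=\sum_r\frac{g^+(r)}{\varphi_y(r)}\asymp\frac{\theta\log k}{\log x}.
\end{equation}
Let $\mathbf r_j$, $j\in\cH$, be independent random elements of $\cR$ with $\PR(\mathbf r_j=r)=g^+(r)^2/(Z^+\varphi_y(r))$. Since $g^+(r)\log r\le\theta$, we have $\E\log\mathbf r_j\le\theta S^+/Z^+\ll x/k$. By Markov's inequality there is an absolute constant $C_2$ such that
\begin{equation}\label{markov}
\PR\bigg(\sum_{j\in\cH}\log\mathbf r_j\le C_2x\bigg)\ge\frac12.
\end{equation}

Next we define the profile used on $\cT$, following \cite{OAI}. Put $V:=\sqrt x$ and
$$ S^-:=\sum_{r\in\cR,\ 1<r\le e^V}\frac1{\varphi_y(r)\log r}. $$
Apply Lemma \ref{mean} with $\Phi(v)=1/(v+\log x)$. The resulting sum is $\gg1$, its term $r=1$ is $1/\log x$, and its other terms add up to at most $S^-$. Hence $1/S^-\le C_3$ for an absolute constant $C_3$. Let
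$$ g^-(1):=1,\qquad g^-(r):=-\frac{1_{r\le e^V}}{S^-\log r}\quad(r\in\cR,\ r>1). $$
Elements of $\cR$ other than $1$ exceed $x^3$, so $|g^-|$ is non-increasing on $\cR$ for large $x$. By the definition of $S^-$,
\begin{equation}\label{partial}
0\le\sum_{r\le t}\frac{g^-(r)}{\varphi_y(r)}\le1_{t<e^V}\qquad(t>0).
\end{equation}
Put $Z^-:=\sum_rg^-(r)^2/\varphi_y(r)\ge1$, and let $\mathbf r_j$, $j\in\cT$, be independent random elements of $\cR$ with $\PR(\mathbf r_j=r)=g^-(r)^2/(Z^-\varphi_y(r))$. Then
$$ \E\log\mathbf r_j=\frac1{Z^-S^-}\le C_3,\qquad \E(\log\mathbf r_j)^2\le C_3V. $$
Thus $\sum_{j\in\cT}\log\mathbf r_j$ has mean at most $C_3Ax$ and variance at most $C_3AxV$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\PR\bigg(\sum_{j\in\cT}\log\mathbf r_j>(C_3A+1)x\bigg)\ll Ax^{-1/2}.
\end{equation}

We can now define $\lambda$. It vanishes unless $r_j=1$ for all $j\notin\cH\cup\cT$, and
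\begin{equation}\label{cutoffs}
\sum_{j\in\cH}\log r_j\le(C_2+1)x,\qquad\sum_{j\in\cT}\log r_j\le(C_3A+2)x.
\end{equation}
When these conditions hold, we put
$$ \lambda(\vec r):=\prod_{j\in\cH}g^+(r_j)\prod_{j\in\cT}g^-(r_j). $$
The support condition is clear, and $\lambda$ is decreasing because $g^+$ and $|g^-|$ are non-increasing. If $j\in\cH$, the non-zero terms in the sum defining $\lambda_j$ all have the same sign, since $g^+\ge0$. So $|\lambda_j|=\sum_{r_j}|\lambda|/\varphi_y(r_j)$, and $\lambda_j$ is decreasing as well.

Finally we estimate the ratios $I_j/I$. For $j\notin\cH\cup\cT$ we have $I_j=I$. In general, each of $I$ and $I_j$ is the product of a sum over the variables indexed by $\cH$ and a sum over those indexed by $\cT$. Write $I=I^+I^-$ and $I_j=I_j^+I_j^-$ accordingly. By \eqref{markov} and \eqref{cheb},
$$ \tfrac12(Z^+)^k\le I^+\le(Z^+)^k,\qquad I^-\ge\tfrac12(Z^-)^{\#\cT}. $$

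Let $j\in\cH$, so that $I_j^-=I^-$. For given values of the other variables, the sum of $g^+(r_j)/\varphi_y(r_j)$ over the $r_j$ allowed by the first condition in \eqref{cutoffs} lies in $[0,S^+]$. It equals $S^+$ when $\sum_{i\in\cH\setminus\{j\}}\log r_i\le C_2x$. By \eqref{markov}, it follows that $I_j^+\asymp(Z^+)^{k-1}(S^+)^2$. Now \eqref{plus} gives
$$ \frac{I_j}{I}\asymp\frac{(S^+)^2}{Z^+}\asymp\frac{\theta\log^2k}{\log x}=\frac x{\log x}\,\frac{\log k}k. $$

Let $j\in\cT$, so that $I_j^+=I^+$. By \eqref{partial}, the sum of $g^-(r_j)/\varphi_y(r_j)$ over the $r_j$ allowed by the second condition in \eqref{cutoffs} lies in $[0,1]$. As $V\le x$, it vanishes when $\sum_{i\in\cT\setminus\{j\}}\log r_i\le(C_3A+1)x$. By \eqref{cheb} we get $I_j^-\ll Ax^{-1/2}(Z^-)^{\#\cT-1}$, and hence $I_j/I\ll Ax^{-1/2}$. This proves Theorem \ref{coeff}.

\section{Counting champs}\label{sec:count}

We finish with the proof of Theorem \ref{count}. The lower bound holds because every prime $p$ is a champ: indeed $D(p)=d((p-1)!)>D(n)$ for all $n<p$. For the upper bound it suffices to show that $(X,2X]$ contains $O(X/\log X)$ composite champs when $X$ is large. We use two standard results.

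\begin{lem}\label{standard}
\leavevmode
\begin{itemize}
\item[(i)] For all but $O(X/\log^2X)$ integers $n\in(X,2X]$, there is a prime in $[n-X^{0.19},n)$.
\item[(ii)] Let $a,a'\ge1$ and $b,b'$ be integers with $\Delta:=aa'|ab'-a'b|\ne0$. Then an interval of length $Z\ge2$ contains $O\big((\Delta/\varphi(\Delta))^2Z/\log^2Z\big)$ integers $s$ for which $as+b$ and $a's+b'$ are both prime.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the mean square estimate for primes in intervals of length at least $X^{1/6+\eps}$; see \cite[Lemmas 5 and 6]{SV}. Part (ii) is the upper bound sieve \cite[Theorem 2.3]{HR}.
\end{proof}

Suppose first that $n\in(X,2X]$ is a champ with $m(n)>X^{1/5}$. Then $D(n)\ll X^{-1/5}d((n-1)!)$ by Lemma \ref{step}. If there were a prime $p\in[n-X^{0.19},n)$, we would have
$$ D(p)=d((p-1)!)\ge d((n-1)!)-X^{0.19}D(n)>D(n), $$
which is impossible. So by Lemma \ref{standard}(i) there are $O(X/\log^2X)$ such champs. The remaining composite champs are counted by summing the following estimate over $M=1,2,4,\dots$.

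\begin{lem}
For $1\le M\le X^{1/5}$, the number of champs $n\in(X,2X]$ with $M<m(n)\le2M$ is $O(M^{-1/4}X/\log X)$.
\end{lem}

\begin{proof}
Let these champs be $n_1<\dots<n_R$, and put $m_i:=m(n_i)$. By Lemma \ref{step} we have $\delta(n_i)=(1+O(X^{-1/4}))/m_i$, and $\delta(n)\le2$ for all $n>X$. We claim that
\begin{equation}\label{ascent}
\log\frac{m_{i+1}}{m_i}\le\gamma_i+O(X^{-1/4}),\qquad\text{where}\quad
\gamma_i:=\sum_{\substack{n_i\le n<n_{i+1}\\ \delta(n)\le12/M}}\delta(n).
\end{equation}
To see this, put $E:=d((n_{i+1}-1)!)$, and let $n^*$ be the least $n\in[n_i,n_{i+1})$ with $d(n!)>E/2$. If $n^*\le n<n_{i+1}$, then $d((n-1)!)>E/6$ and $D(n)<D(n_{i+1})$, so $\delta(n)\le6\delta(n_{i+1})\le12/M$. It follows that
$$ E/d((n^*-1)!)\le e^{\gamma_i}. $$
If $n^*>n_i$, the left side is at least $2$, which is at least $m_{i+1}/m_i$. If $n^*=n_i$, the left side exceeds $\delta(n_i)/\delta(n_{i+1})$, because $D(n_i)<D(n_{i+1})$. In either case \eqref{ascent} holds.

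An integer $n$ counted in some $\gamma_i$ has $m(n)\ge M/13$. By Lemma \ref{step} and Chebyshev's bound for the number of primes,
$$ \sum_i\gamma_i\ll X^{1/2}\log X+\sum_{M/13\le m\le\sqrt X}\frac{X}{m^2\log X}\ll\frac X{M\log X}. $$
The error terms in \eqref{ascent} add up to $O(X^{3/4})$, which is smaller. Since the sum of the numbers $\log(m_{i+1}/m_i)$ telescopes to $O(1)$, we conclude that
$$ \sum_{i<R}\left|\log\frac{m_{i+1}}{m_i}\right|\ll\frac X{M\log X}. $$
So only $O(M^{-1/3}X/\log X)$ indices $i$ have $|\log(m_{i+1}/m_i)|>M^{-2/3}$. The same bound holds for the number of $i$ with $n_{i+1}-n_i>h_0:=M^{1/3}\log X$.

Every other index $i<R$ gives a different solution of
$$ 0<m'p'-mp\le h_0,\qquad mp\le2X,\qquad m,m'\in(M,2M],\qquad|m-m'|\le2M^{1/3}. $$
There are $O(M^{4/3})$ pairs $m,m'$. Fix one, and write $m=ga$ and $m'=ga'$ with $\gcd(a,a')=1$. Then $a'p'-ap=t$ for some $t\in[h_0/g]$. For each $t$, the integer solutions of this equation have the form $p=a's+b'$, $p'=as+b$ with $a'b-ab'=t$, and $s$ is confined to an interval of length $2gX/(mm')\ge X^{1/2}$. We have $(aa'/\varphi(aa'))^2\ll M^{1/12}$, and $(t/\varphi(t))^2$ is bounded on average. So by Lemma \ref{standard}(ii), the number of pairs $p,p'$ is
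$$ \ll M^{1/12}\frac{gX}{M^2\log^2X}\sum_{t\le h_0/g}\left(\frac t{\varphi(t)}\right)^2\ll\frac{M^{1/12}M^{1/3}X}{M^2\log X}. $$
Summing over $m$ and $m'$ gives $O(M^{-1/4}X/\log X)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s problems}, \texttt{https://www.erdosproblems.com/420}.

\bibitem{deB} N. G. de Bruijn, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, Nederl. Akad. Wetensch. Proc. Ser. A \textbf{54} (1951), 50--60.

\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique \textbf{28}, Geneva, 1980.

\bibitem{EGIP} P. Erd\H{o}s, S. W. Graham, A. Ivi\'c and C. Pomerance, \emph{On the number of divisors of $n!$}, Analytic number theory, Vol. 1, Progr. Math. \textbf{138}, Birkh\"auser, Boston, 1996, 337--355.

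\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{FMT} K. Ford, J. Maynard and T. Tao, \emph{Chains of large gaps between primes}, Irregularities in the distribution of prime numbers, Springer, Cham, 2018, 1--21.

\bibitem{Fr16} T. Freiberg, \emph{Short intervals with a given number of primes}, J. Number Theory \textbf{163} (2016), 159--171.

\bibitem{Fr26} T. Freiberg, \emph{Long runs of integers with small prime factors and the divisor function of $n!$}, preprint, arXiv:2609.15597.

\bibitem{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{Lau} C. F. Lau, \emph{Limit points of normalised prime gaps under the Elliott--Halberstam conjecture}, preprint, arXiv:2612.45187.

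\bibitem{Maier} H. Maier, \emph{Chains of large gaps between consecutive primes}, Adv. in Math. \textbf{39} (1981), 257--269.

\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{OAI} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{Rankin} R. A. Rankin, \emph{The difference between consecutive prime numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences. II}, Ann. Inst. Fourier (Grenoble) \textbf{27} (1977), no. 2, 1--30.

\end{thebibliography}

\end{document}
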